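\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\K{\mathbb K}\def\F{\mathbb F}\def\LL{\mathbb L}\def\MM{\mathbb M}\def\D{\mathbb D}
\def\I{\mathcal I}\def\pp{\mathfrak p}\def\np{n_{\mathrm p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}
\title{Propagating modes and the Bethe--Sommerfeld conjecture in three-dimensional periodic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger operator with a smooth periodic potential in a straight waveguide $\R\times\omega$. The cross section $\omega$ is any flat two-dimensional torus, or a rectangle with Dirichlet or Neumann walls. For the rectangle, the potential is required to remain smooth under reflection in the walls. We prove that the number of independent Bloch waves with energy $\lambda$ is asymptotic to $|\omega|\lambda/(2\pi)$ as $\lambda\to\infty$, with no exceptional energies. Consequently the spectrum has only finitely many gaps, which is the Bethe--Sommerfeld conjecture for these waveguides. No condition is imposed on the period, on the proportions of the cross section, or on the size of the potential.
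\end{abstract}

\begin{keyword}
periodic waveguide \sep spectral gap \sep Floquet theory \sep characteristic value \sep determinant method
\MSC 35P20 \sep 35J10 \sep 47A56 \sep 11P21
\end{keyword}
\end{frontmatter}

\section{Introduction}

A periodic potential on the line typically opens infinitely many spectral gaps. The Bethe--Sommerfeld conjecture asserts that in higher dimensions only finitely many occur. In the whole space it was proved in dimension two by Popov and Skriganov and by Dahlberg and Trubowitz, in dimension three by Skriganov \cite{Sk}, and for smooth potentials in all dimensions by Parnovski \cite{Pa}. See \cite{Ku} for a survey. For operators with variable principal part it can fail \cite{AGQ}.

A waveguide lies between these situations. It has many channels at high energy, but only one quasi momentum. The proofs in $\R^3$ choose a favourable point in a three-dimensional Brillouin zone, and this freedom is lost. The closest earlier work concerns planar strips, studied by Beeken \cite{Be} and Borisov \cite{Bo}. Borisov proves the conjecture for bounded symmetric periodic perturbations when the ratio of period to width is below an explicit constant close to $0.1$. We know of no result for three-dimensional waveguides of arbitrary period. Here we prove the conjecture for toroidal and rectangular cross sections, and we show that at every large energy asymptotically all channels stay open.

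Our starting point is the method by which Hohage and Soussi \cite{HS} construct Riesz bases of Floquet modes. They fix the frequency and regard the quasi momenta as characteristic values of an operator pencil. They then confine these values to small discs and count them by comparison with a reference pencil, using the Rouch\'e theorem of Gohberg and Sigal \cite{GS}. They apply this far from the real axis. We apply it near the real axis, where about $\lambda$ characteristic values crowd together. Our reference pencil decouples forward from backward waves. A gap then forces almost every forward value to coincide with a backward one, up to any power of $1/\lambda$, and we exclude this by an arithmetic argument.

Several other ideas are borrowed. The separation of resonant and non-resonant wave vectors is standard in high energy perturbation theory \cite{Ka,Pa}. Counting real characteristic values with signs goes back to Krein (see \cite{YS}). Lemma~\ref{lem:alg} is a form of the determinant method of Bombieri--Pila \cite{BP} and Pila--Wilkie \cite{PW}, which has approximate \cite{Ha} and non-Archimedean \cite{CCL,BK} versions. We measure finite sets by their coarse dimension, as in \cite{Hr}.

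The result is stated in \S\ref{sec:main}. Known facts and a plan of the proof follow in \S\ref{sec:prelim}. The analytic part occupies \S\ref{sec:char} and the arithmetic part \S\ref{sec:arith}. They are combined in \S\ref{sec:proof}.

\section{Statement of the problem and the main results}\label{sec:main}

We study $H=-\Delta+V$ in $L^2(\R\times\omega)$. The potential is real and $2\pi$-periodic in the axial variable $x_1$. Any other period is reduced to this one by a dilation. We allow two kinds of cross section.
\begin{itemize}
\item[(T)] $\omega=\R^2/\mathcal L$ for an arbitrary lattice $\mathcal L$, with periodic or quasi-periodic boundary conditions, and $V\in C^\infty(\R\times\omega)$.
\item[(R)] $\omega$ is a rectangle, each side of which carries a Dirichlet or a Neumann condition. The extension of $V$ by repeated even reflection in the walls belongs to $C^\infty(\R^3)$. This holds, for example, if $V$ is smooth and vanishes near the walls.
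\end{itemize}

\begin{definition}
A \emph{Bloch wave} with energy $\lambda$ is a nonzero solution of $(-\Delta+V-\lambda)w=0$ and the boundary conditions which has the form $w=e^{ikx_1}u$, with $k$ real and $u$ $2\pi$-periodic in $x_1$. We write $\np(\lambda)$ for the dimension of the span of these solutions.
\end{definition}

By Floquet theory, $\lambda\in\sigma(H)$ if and only if $\np(\lambda)>0$.

\begin{theorem}\label{theo:main}
In both cases (T) and (R) the following holds.
\begin{enumerate}
\item $\displaystyle \np(\lambda)=\frac{|\omega|}{2\pi}\,\lambda+o(\lambda)$ as $\lambda\to\infty$, where $|\omega|$ is the area of $\omega$.
\item The spectrum of $H$ contains a half-line. In particular it has only finitely many gaps.
\end{enumerate}
\end{theorem}

The leading term is the same as for $V=0$. In case (T) the theorem also sharpens the Bethe--Sommerfeld property in $\R^3$ for the lattice $2\pi\Z\times\mathcal L$: every single line of quasi momenta parallel to the axis already produces all large energies.

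The proof gives no computable bound for the last gap. It does not cover curved cross sections, cross sections of dimension three or more, or rectangles without the reflection condition.

\section{Preliminaries and outline of the proof}\label{sec:prelim}

Throughout, $\lambda=\rho^2$ is large, and constants do not depend on $\rho$. We write $O(\rho^{-\infty})$ for a quantity which is $O(\rho^{-N})$ for every $N$. Vectors in $\Z^d$ and $\C^d$ carry the maximum norm.

\subsection{Modes of the cross section}
The transversal Laplacian has an orthonormal basis of eigenfunctions $\chi_m$, $m\in\I$, with eigenvalues $Q(m+\theta)$. Here $Q$ is a positive definite quadratic form and $\theta\in\R^2$. In case (T) the $\chi_m$ are exponentials and $\I=\Z^2$. In case (R) they are products of sines and cosines, $Q$ is diagonal, and $\I$ is a quadrant of $\Z^2$. Put
\[
\mu_m=\lambda-Q(m+\theta),\qquad \xi_m=\Re\sqrt{\mu_m}\ge0 .
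\]
We call $m$ a \emph{row} and $b=(n,m)\in\Z\times\I$ a \emph{site}. A row is \emph{open} if $\mu_m>0$. The number of open rows is
\[
M=\frac{|\omega|}{4\pi}\lambda+O(\rho).
\]

We use the basis $(2\pi)^{-1/2}e^{inx_1}\chi_m$ on the period cell. In case (T) the matrix of $V$ is $V_{bb'}=\hat V(b-b')$. In case (R) there are three more Fourier coefficients of the reflected potential, which come from the reflections of $m'+\theta$. They decrease rapidly with the distance of $m'$ from the boundary of the quadrant. In both cases $|V_{bb'}|$ and $|\hat V(b-b')|$ are at most $v(b-b')$ for some even, rapidly decreasing function $v$. Set
\[
\bar v=1+\sum_g v(g),\qquad B=3\bar v,\qquad \D=\{k\in\C:|k|\le B\}.
\]
By Schur's test, every matrix dominated by $v(b-b')$ has norm less than $\bar v$. Its part with $|b-b'|\ge r$ has norm $O(r^{-N})$ for every $N$.

\subsection{The pencil and its characteristic values}
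Consider the pencil
\[
A(k)=\diag\big(d_b(k)\big)+(V_{bb'}),\qquad d_{(n,m)}(k)=(n+k)^2-\mu_m .
\]
A point where $A(k)$ is not injective is a \emph{characteristic value}. For every real $k_0$,
\[
\np(\lambda)=\sum_{k\in[k_0,k_0+1)}\dim\ker A(k).
\]
We write $\mathfrak N(A;\Gamma)$ for the total multiplicity, in the sense of \cite{GS}, of the characteristic values inside a contour $\Gamma$. Each multiplicity is at least $\dim\ker A(k)$, with equality if $A^{-1}$ has a simple pole there. For finite matrices it is the order of the zero of the determinant. As in \cite[\S4]{HS}, we use the operator Rouch\'e theorem along a homotopy.

\begin{theorem}[\cite{GS}]\label{theo:rouche}
Let $A^t(k)$, $0\le t\le1$, be compact perturbations of a fixed isomorphism of Banach spaces, holomorphic in $k$ and norm continuous in $(t,k)$. If all $A^t(k)$ are invertible for $k$ on a simple closed rectifiable contour $\Gamma$, then $\mathfrak N(A^t;\Gamma)$ does not depend on $t$.
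\end{theorem}

A site $b$ is \emph{$s$-resonant} if $|d_b(k)|<s$ for some complex $k$ with $|k|\le 8B$. Factoring $d_b$ shows that $n$ is then within $\sqrt s+8B$ of $\sqrt{\mu_m}$ or of $-\sqrt{\mu_m}$. So each row contains a bounded number of $2\bar v$-resonant sites. For large $s$, every $s$-resonant site satisfies
\begin{equation}\label{eq:res}
\big||n|-\xi_m\big|\le s,\qquad \mu_m\ge -s^2 .
\end{equation}

\subsection{Results from number theory}
Van der Corput's estimate (see \cite{Hu}) states that
\[
\#\{m\in\Z^2:Q(m+\theta)\le E\}=c_QE+O(1+E^{1/3})\qquad(E\ge0).
\]
Hence, for intervals $I\subset[-\lambda,\infty)$,
\begin{align}
\#\{m:\mu_m\in I\}&\le C(|I|+\rho^{2/3}),\label{eq:L1}\\
\#\{m\text{ open}:\xi_m\in I+\Z\}&\le C(|I|\rho^2+\rho^{5/3}).\label{eq:L2}
\end{align}
Jarn\'ik's theorem (see \cite{Hu}) states that a strictly convex arc of length $O(\rho)$ contains $O(\rho^{2/3})$ integer points. We also need a quantitative form of Hilbert's irreducibility theorem.

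\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{theo:hit}
Let $P\in\Z[T,W]$ be irreducible over $\Q$, of total degree at most $D$ and of degree at least $2$ in $W$, with coefficients bounded by $\mathsf H$. For $\mathsf B\ge1$, the polynomial $P(t,W)$ has a rational root for at most $C_D(1+\log \mathsf H)^6\mathsf B^{1/2}$ integers $t$ with $|t|\le \mathsf B$.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{theo:main}}
\begin{itemize}
\item In \S\ref{sec:char} we cut $A$ into a forward block, a backward block, small glancing blocks and an invertible remainder. Their direct sum is the reference pencil. Most forward characteristic values are, up to $O(\rho^{-\infty})$, values $\phi^+(m)$ of holomorphic functions of the row index. Most backward ones are values $-\phi^-(m)$.
\item In \S\ref{sec:arith} we show that only few rows can be paired so that $\phi^+(m)+\phi^-(m')$ is extremely close to an integer.
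\item In \S\ref{sec:proof} Theorem~\ref{theo:rouche} gives the upper bound for $\np$. A signed count along the same homotopy gives the lower bound.
\end{itemize}

\section{Estimates of characteristic values}\label{sec:char}

We fix $\gamma\in(0,\frac1{100})$, to be chosen in \S\ref{sec:arith}, and put $\epsilon=\gamma/20$ and $J=\rho^\epsilon$. For a set $\Lambda$ of sites, $A_\Lambda(k)$ is the compression of $A(k)$ to $\ell^2(\Lambda)$. We abbreviate $\dist_1=\min(1,\dist)$.

\subsection{Three lemmas on blocks}
A partition $\Lambda=\bigcup\Lambda_j$ is \emph{$s$-separating} if every $s$-resonant site of $\Lambda$ has distance greater than $s$ from all parts other than its own. For such a partition put
\[
\tilde A=\bigoplus_j A_{\Lambda_j},\qquad W=A_\Lambda-\tilde A,\qquad A^t=\tilde A+tW .
\]

\begin{lemma}\label{lem:split}
For every $N\in\mathbb N$ there is $s_N$ with the following property. If the partition is $s$-separating with $s\ge s_N$, if $k\in\D$, and if $\|\tilde A(k)^{-1}\|\le s^N$, then $\|A^t(k)^{-1}\|\le s^{N+1}$ for all $t\in[0,1]$.
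\end{lemma}

\begin{proof}
Let $\Pi_r$ project onto the sites within distance $r$ of a part other than their own. On the range of $\Pi_s$ we have $|d_b(k)|\ge s$. Put $r'=s/(2N+2)$ and $w=A^t(k)u$. For $r+r'\le s$,
\[
s\|\Pi_ru\|\le\|w\|+\bar v\|\Pi_{r+r'}u\|+C_Ns^{-N-1}\|u\| .
\]
Applying this $N+1$ times, starting at $r=s/2$, gives
\[
\|\Pi_{s/2}u\|\le\|w\|+C_Ns^{-N-1}\|u\| .
\]
Since $W$ only connects different parts, $\|W(1-\Pi_{s/2})\|\le C_Ns^{-N-1}$. Therefore
\[
\|u\|\le s^N\|\tilde A(k)u\|\le(1+\bar v)s^N\|w\|+C_Ns^{-1}\|u\| .
\]
The claim follows because $A^t(k)$ has index zero.
\end{proof}

\begin{lemma}[one-way blocks]\label{lem:oneway}
Let $\Lambda$ be finite, with $n\ge3B$ on all of $\Lambda$ or $n\le-3B$ on all of $\Lambda$. Let $K$ be the multiset of real $k\in[-2B,2B]$, each counted $\dim\ker A_\Lambda(k)$ times.
\begin{enumerate}
\item The ordered eigenvalues of $A_\Lambda(k)$ are strictly increasing on $[-2B,2B]$ in the first case, and strictly decreasing in the second.
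\item For a closed interval $I\subset[-2B,2B]$,
\[
\#(K\cap I)\le\#\{b\in\Lambda:\min_I|d_b|\le\bar v\}.
\]
\item $\|A_\Lambda(k)^{-1}\|\le 2/\dist_1(k,K)$ for $k\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $n\ge 3B$. For real $k$ the derivative $2\diag(n+k)$ is positive definite, which gives part 1. If $I=[k_1,k_2]$, the min-max principle gives
\[
\#(K\cap I)\le\#\{b:d_b(k_1)\le\bar v\}-\#\{b:d_b(k_2)<-\bar v\},
\]
and this is part 2.

For part 3 write $k=\kappa+it$ and $P=\diag(n+\kappa)\ge1$. The matrix
\[
P^{-1/2}A_\Lambda(k)P^{-1/2}=P^{-1/2}\big(A_\Lambda(\kappa)-t^2\big)P^{-1/2}+2it
\]
is normal. Suppose it has an eigenvalue $\tau+2it$ of modulus at most $\frac12$, and put $\delta=|\tau|+t^2$. Then $A_\Lambda(\kappa)-t^2-\tau P$ is singular, and
\[
A_\Lambda(\kappa-\delta)\le A_\Lambda(\kappa)-t^2-\tau P\le A_\Lambda(\kappa+\delta).
\]
So $K$ meets $[\kappa-\delta,\kappa+\delta]$, and $\dist(k,K)\le2|\tau+2it|$. Since $\|P^{-1/2}\|\le1$, part 3 follows.
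\end{proof}

\begin{lemma}\label{lem:few}
For every $r$ there is $p$ with the following property. If a finite set $\Lambda$ contains at most $r$ sites which are $2\bar v$-resonant, then there is a set $K\subset\C$ of at most $p$ points with
\[
\|A_\Lambda(k)^{-1}\|\le p\,\dist_1(k,K)^{-p}\qquad(k\in\D).
\]
\end{lemma}

\begin{proof}
Following Thomas \cite{Th}, consider $k_\bullet=\frac12+2i\bar v\in\D$. At this point $|d_b(k_\bullet)|\ge2\bar v|2n+1|$. Hence $|d_b(k)/d_b(k_\bullet)|\le C$ for $|k|\le8B$.

Define $\hat A(k)$ from $A_\Lambda(k)$ by replacing $d_b(k)$ with $d_b(k_\bullet)$ at the resonant sites. For $|k|\le8B$ all these diagonal terms have modulus at least $2\bar v$. A Neumann series gives $\|\hat A^{-1}\|\le1$ and $A_\Lambda=\hat A(I+F)$. Here $F$ is holomorphic, has rank at most $r$ and bounded norm, and $F(k_\bullet)=0$.

Thus $\det(I+F)$ is bounded on $|k|\le 8B$ and equals $1$ at $k_\bullet$. By Jensen's inequality it has a bounded number of zeros $k_j$ in $|k|\le4B$. Dividing by $\prod(k-k_j)$ and using Harnack's inequality, we get $|\det(I+F(k))|\ge c\prod|k-k_j|$ on $\D$. Finally, $\|(I+F)^{-1}\|\le C/|\det(I+F)|$.
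\end{proof}

\subsection{The reference pencil}
A row is \emph{active} if $\mu_m\ge-J^2$. It is \emph{glancing} if in addition $\xi_m\le3J$. To an active row we attach the boxes
\[
\Lambda_m^\pm=\{(n,m')\in\Z\times\I:|m'-m|\le J,\ |n\mp\xi_m|\le2J\}.
\]
By \eqref{eq:res}, the $J$-neighbourhood of a $J$-resonant site lies in one of the two boxes of its row.

Two distinct active rows are \emph{neighbours} if $|m-m'|\le2J$ and $|\xi_m-\xi_{m'}|\le4J$. Distinct rows which are not neighbours have disjoint boxes. A line $\ell$ through a glancing row and one of its neighbours is called \emph{special}. It has a primitive direction $g_\ell$ with $|g_\ell|\le2J$. On $\ell$ we can write $\mu_m=E_\ell-t_m^2$, where $t_m$ is arc length in the metric $Q$, measured from a suitable point.

\begin{lemma}\label{lem:lines}
Let $\ell$ be special and let $m\in\ell$ be active.
\begin{enumerate}
\item $|E_\ell|\le CJ^4$ and $|t_m|\le CJ^2$.
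\item If $m'\in\Z^2\setminus\ell$ and $|m'-m|\le2J$, then $|\mu_{m'}|\ge\rho^{1/2}$.
\item At most two special lines have the same direction.
\end{enumerate}
\end{lemma}

\begin{proof}
The two rows defining $\ell$ have $\mu=O(J^2)$. Their values of $t$ differ by at least $c$, and their values of $t^2$ differ by $O(J^2)$. Hence these values of $t$ are $O(J^2)$, and part 1 follows.

The line $\ell+\theta$ has $Q$-distance $\sqrt{\lambda-E_\ell}\sim\rho$ from the origin. Parallel lattice lines are at least $c/J$ apart. So any other parallel lattice line $\ell'$ on the same side of the origin has $|E_{\ell'}-E_\ell|\ge c\rho/J$. This gives parts 2 and 3.
\end{proof}

By parts 1 and 2, all neighbours of an active row on $\ell$ lie on $\ell$. Also, two special lines $\ell\ne\ell'$ have no common active row $m$, since $m+g_{\ell'}$ would violate part 2.

We form \emph{groups} of rows. The active rows on a special line form one group. Each remaining glancing row has no neighbours and forms a group by itself. We partition $\Z\times\I$ as follows.
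\begin{itemize}
\item For each group $G$, the set $\Lambda_G$ is the union of both boxes of all its rows.
\item $\Lambda_\pm$ is the union of the boxes $\Lambda_m^\pm$ of all active rows which belong to no group. On this set $\pm n\ge J$.
\item $\Lambda_\infty$ consists of all other sites.
\end{itemize}
This partition is $J$-separating, and every $J$-resonant site of $\Lambda_G$ lies in a row of $G$. From now on $\tilde A$ and $A^t$ refer to this partition, so that $A^1=A$. We write $A_\pm=A_{\Lambda_\pm}$, and $K_\pm$ for the multisets given by Lemma~\ref{lem:oneway}.

All rows in groups have $|\mu_m|\le CJ^4$. So \eqref{eq:L1} gives
\begin{equation}\label{eq:groups}
\sum_G\#\Lambda_G\le CJ^3\rho^{2/3}\le\rho .
\end{equation}
Lemma~\ref{lem:oneway}(2) gives $\#K_\pm=O(\rho^2)$. More precisely, for $k_0\in[0,1]$,
\begin{equation}\label{eq:Kpm}
\#\big(K_\pm\cap[k_0,k_0+1]\big)\le M+O(\rho^{5/3}).
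\end{equation}
Indeed, a site counted in that lemma either has a zero of $d_b$ inside the interval, or has $|d_b|\le\bar v$ at an end point. Each open row has at most one site of the first kind in $\Lambda_\pm$. By \eqref{eq:L1} there are $O(\rho^{2/3})$ sites of the second kind for each of the $O(\rho)$ relevant values of $n$.

\subsection{Confinement of the characteristic values}

\begin{proposition}\label{prop:confine}
Let $\eta>0$. For large $\rho$ there are a union $\mathcal S$ of $O(J^4)$ discs whose radii have sum at most $\eta$, and a set $K\supset K_+\cup K_-$ of $O(\rho^2)$ points, with the following property. For every $N$, if $\rho\ge\rho_0(\eta,N)$, then $A^t(k)$ is invertible whenever
\[
t\in[0,1],\qquad k\in\D\setminus\mathcal S,\qquad \dist(k,K)\ge\rho^{-N}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split} with $s=J$, it suffices to bound the inverse of each block by a power of $\rho$ depending only on $\eta$ and $N$. The block $\Lambda_\infty$ has no $J$-resonant site, so its inverse is bounded on $\D$. Lemma~\ref{lem:oneway} handles $\Lambda_\pm$. Lemma~\ref{lem:few} handles the groups consisting of one row.

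For a special line put $\sigma=\sigma_\ell=|g_\ell|+|E_\ell|^{1/2}$, so that $\sigma\le CJ^2$. Its block $\Lambda_G$ has at most $C\sigma$ sites which are $2\bar v$-resonant. Fix a large constant $\sigma_0$. If $\sigma<\sigma_0$, Lemma~\ref{lem:few} applies again. We let $K$ consist of $K_\pm$ and all points supplied so far by that lemma.

Now let $\sigma\ge\sigma_0$. We claim that at most two rows meeting $\Lambda_G$ have $|\mu_m|\le\sigma^{1/2}$. Such rows lie on $\ell$, by Lemma~\ref{lem:lines}. If there were three, two of them would have $0\le t<t'$ after a change of orientation. Then
\[
2\sigma^{1/2}\ge(t'-t)t'\ge c|g_\ell|t',\qquad t'\ge c|g_\ell| .
\]
This gives $t',|g_\ell|\le C\sigma^{1/2}$ and $|E_\ell|\le C\sigma$. Hence $\sigma\le C\sigma^{1/2}$, which is false for large $\sigma_0$.

Put $s=\sigma^{1/5}$. By the claim we can choose $R\in\{3s,8s,13s\}$ so that $|\xi_m-R|>2s$ for all rows meeting $\Lambda_G$. By \eqref{eq:res}, the partition of $\Lambda_G$ according to $n>R$, $n<-R$ and $|n|\le R$ is $s$-separating. The first two parts are one-way blocks, and their multisets have $O(\sigma)$ points. The $2\bar v$-resonant sites of the third part lie in at most two rows. So Lemma~\ref{lem:few} applies to it with a constant independent of $\sigma$ and $\sigma_0$.

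Thus, outside $O(\sigma)$ discs of radius $\sigma^{-10}$, the inverses of all three parts are bounded by a fixed power of $s$. For large $\sigma_0$, Lemma~\ref{lem:split} gives $\|A_{\Lambda_G}(k)^{-1}\|\le\sigma^C\le\rho^C$ there.

Let $\mathcal S$ be the union of these discs over all special lines with $\sigma_\ell\ge\sigma_0$. By Lemma~\ref{lem:lines}(3) there are $O(J^4)$ discs. Their radii have sum at most
\[
C\sum_{g\in\Z^2}\max(|g|,\sigma_0)^{-9}\le C\sigma_0^{-7},
\]
which is at most $\eta$ for large $\sigma_0$.
\end{proof}

\subsection{Characteristic values of regular rows}
We now let the row index take complex values $x\in\C^2$, and put
\[
f(x)=\sqrt{\lambda-Q(x+\theta)} .
\]
If $x_0$ is real, $f(x_0)\ge\rho^{1-\gamma/4}$ and $\rho^\gamma$ is large, then $f$ is holomorphic and bounded by $2\rho$ on the polydisc $|x-x_0|<\rho^{1-\gamma}$. At its real points $f\ge\frac12\rho^{1-\gamma/4}$.

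\begin{definition}
A pair $(x_0,\phi)$ is \emph{admissible} if $x_0\in\Z^2$, $f(x_0)\ge\rho^{1-\gamma/4}$, and $\phi$ is holomorphic on this polydisc, real at real points, and satisfies $|\phi-f|\le\rho^{-1/2}$.
\end{definition}

Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form on $\C\times\C^2$ belonging to $\xi^2+Q(x)$. An open row $m$ is \emph{regular} if, for both signs,
\begin{equation}\label{eq:regular}
|\langle g,(\pm\xi_m,m+\theta)\rangle|\ge\rho^{1-4\epsilon}\qquad\text{for all } g\in\Z^3\text{ with } 0<|g|\le J.
\end{equation}
In particular $\xi_m\ge\rho^{1-4\epsilon}$, so $m$ belongs to no group. In case (R) its distance from the boundary of the quadrant is at least $c\rho^{1-4\epsilon}$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item All but $O(\rho^{2-\epsilon})$ open rows are regular.
\item There are real numbers $\phi^\pm(m)$, defined for regular $m$, with the following property. For every regular $x_0$, they are the values of functions $\phi^\pm$ such that $(x_0,\phi^\pm)$ is admissible.
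\item For each regular $m$ choose $k_m^\pm\in[0,2]$ congruent to $\pm\phi^\pm(m)$ modulo $1$. There are vectors $u_m^\pm\in\ell^2(\Lambda_\pm)$ with
\[
\|A_\pm(k_m^\pm)u_m^\pm\|=O(\rho^{-\infty}).
\]
For each sign, their Gram matrix is $I+o(1)$ in operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1:} If \eqref{eq:regular} fails for $g$, the point $(\pm\xi_m,m+\theta)$ lies within $C\rho^{1-4\epsilon}$ of a central plane section of the ellipsoid $\xi^2+Q=\lambda$. So $m$ lies within that distance of a curve of length $O(\rho)$. This excludes $O(\rho^{2-4\epsilon})$ rows for each of the $O(J^3)$ vectors $g$.

\emph{Part 2:} For $|x-x_0|<\rho^{1-\gamma}$ we have $f(x)-f(x_0)=O(\rho^{1-16\epsilon})$. Consider the matrix indexed by $g=(g_1,g')\in\Z^3$, $|g|\le J$, which is the sum of $(\hat V(g-\tilde g))$ and the diagonal matrix with entries
\[
D_g(\xi)=(\xi+g_1)^2+Q(x+\theta+g')-\lambda .
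\]
Let $\xi$ vary in the disc $|\xi\mp f(x)|\le\rho^{-1/2}$. The entry $D_0=\xi^2-f(x)^2$ has one simple zero there. It is $O(\rho^{1/2})$, and on the boundary circle $|D_0|>\bar v$. For $g\ne0$,
\[
D_g=D_0+2\langle g,(\xi,x+\theta)\rangle+\langle g,g\rangle ,
\]
so \eqref{eq:regular} for $x_0$ gives $|D_g|\ge\rho^{1/2}$.

By Theorem~\ref{theo:rouche} the matrix has exactly one characteristic value $\pm\phi^\pm(x)$ in the disc, and it is simple. So it is holomorphic in $x$ and independent of the centre $x_0$. For real $x$ the characteristic values are symmetric about the real axis, and hence $\phi^\pm(x)$ is real.

\emph{Part 3:} Let $x=m$, and let $u$ be the null vector of this matrix with $u_0=1$. Since $|D_g|\ge\rho^{1/2}$ for $g\ne0$, the other components have total norm $O(\rho^{-1/2})$. Moreover,
\[
\rho^{1/2}\|1_{|g|>r+r'}u\|\le\bar v\|1_{|g|>r}u\|+C_N(r')^{-N}
\]
for $r\ge0$, $r'\ge1$ and every $N$. Iteration gives $\|1_{|g|>J/2}u\|=O(\rho^{-\infty})$.

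Let $u_m^\pm$ be the translate of $u$ to the site $(\pm\phi^\pm(m)-k_m^\pm,\,m)$. It is supported in $\Lambda_m^\pm$ and satisfies the stated estimate. In case (R) the reflected Fourier coefficients contribute $O(\rho^{-\infty})$. The Gram matrix minus $I$ has $O(J^2)$ nonzero entries in each line, and each is $O(\rho^{-1/2})$.
\end{proof}

\section{Coincidences of forward and backward values}\label{sec:arith}

In this section $x,y$ are points of the plane of row indices.

\begin{proposition}\label{prop:arith}
There are $\gamma\in(0,\frac1{100})$, $N\in\mathbb N$ and $\rho_0$, depending only on $Q$ and $\theta$, with the following property. Let $\rho\ge\rho_0$, and let $(x_0,\phi)$ and $(y_0,\psi)$ be admissible. Let $S$ be a set of points $(x,y,z)\in\Z^2\times\Z^2\times\Z$ with
\[
|x-x_0|,\ |y-y_0|\le\tfrac12\rho^{1-\gamma},\qquad |\phi(x)+\psi(y)-z|\le\rho^{-N}.
\]
If the projections of $S$ to $x$ and to $y$ are both injective, then $\#S\le\rho^{2-5\gamma}$.
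\end{proposition}

Suppose this is false. Then for every integer $\nu>100$ there is a counterexample with $\gamma=1/\nu$, $N=\nu$ and $\rho=\rho_\nu\ge\nu^\nu$. We work with this sequence for the rest of the section, and usually omit the index $\nu$.

\subsection{A valued field}
Fix a non-principal ultrafilter on the indices $\nu$. Limits and ``almost all'' refer to it. A real sequence is \emph{moderate} if it is $O(\rho^C)$ for some $C$. For such a sequence put
\[
|c|_*=\lim|c_\nu|^{1/\log\rho_\nu},
\]
and call it \emph{negligible} if $|c|_*=0$. Moderate sequences modulo negligible ones form Robinson's field $\K$ \cite{LR}. It is complete for the non-Archimedean absolute value $|\cdot|_*$. Its residue field $\Bbbk$ contains $\R$, and a bar will denote reduction to $\Bbbk$. Numbers of size $\rho^{o(1)}$ have absolute value $1$.

A moderate sequence of integers is negligible only if it vanishes for almost all $\nu$. The quotients of such sequences form a subfield $\F\subset\K$.

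A \emph{subset} of $S$ means a sequence of subsets $S'_\nu\subset S_\nu$. A \emph{point} of it means a sequence of elements. We put
\[
\delta(S')=\lim\frac{\log\#S'_\nu}{\log\rho_\nu},
\]
so that $\delta(S)=2$. An estimate valid at every point of $S'$ holds uniformly, since it holds at a point where the maximum is attained.

We first choose a good centre. For each $2^j\le\rho$, divide $(x,y)$-space into cubes of side $2^j$. Discard the points in cubes which contain fewer than $\#S\,(2^j/\rho)^4/\log^2\rho$ points of $S$. Altogether only $O(\#S/\log\rho)$ points are discarded. We move $(x_0,y_0)$ to a point which is not discarded. Then $\phi$ and $\psi$ are holomorphic on polydiscs of radius $\frac12\rho^{1-\gamma}$ about the new centres. For every fixed $\alpha\in(0,\frac1{100}]$, the subset
\[
S_\alpha=\{(x,y,z)\in S:|x-x_0|,|y-y_0|\le\rho^{1-\alpha}\}
\]
satisfies $\delta(S_\alpha)\ge2-4\alpha$.

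Let $T$ be the Tate algebra over $\K$ in the four variables $U=(x-x_0,y-y_0)/\rho^{1-\alpha}$. It consists of the power series whose coefficients tend to zero. We use the following standard facts \cite{BGR}.
\begin{itemize}
\item $T$ is Noetherian and regular.
\item If $\pp$ is a prime ideal and $e=\dim T/\pp$, then $\pp$ has height $4-e$.
\item $T/\pp$ is a finite module over a Tate algebra $\K\langle t_1,\dots,t_e\rangle$ (Noether normalization).
\end{itemize}
By Cauchy's estimates, the Taylor series of $\phi$ and $\psi$ belong to $T$ and represent these functions at the points of $S_\alpha$. So the coordinate $z$ is given on $S_\alpha$ by $\phi+\psi\in T$. A diagonal choice of truncations shows that every element of $T$ is represented on $S_\alpha$ by a sequence of real polynomials.

\subsection{Algebraic relations}
For $S'\subset S_\alpha$ let $I(S')\subset T$ be the ideal of elements vanishing at all its points. Call a nonempty $S'$ \emph{primitive} if all its nonempty subsets with the same $\delta$ have the same ideal. Since $T$ is Noetherian, every nonempty subset contains a primitive one with the same $\delta$.

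The ideal $\pp$ of a primitive set is prime. Indeed, if $F_1F_2\in\pp$, split the set according to which of the real numbers $|F_1|$, $|F_2|$ is smaller. One of the two pieces has the same $\delta$, and one factor vanishes on it. Let $\MM$ be the field of fractions of $T/\pp$, and let
\[
\LL=\F(x,y,z)\subset\MM .
\]
A polynomial over $\F$ which is nonzero in $\LL$ vanishes only on a subset with smaller $\delta$. So, after removing such a subset, a given element of $\LL$ takes rational values at all points.

\begin{lemma}\label{lem:alg}
There is a primitive $S'\subset S_\alpha$ with $\delta(S')\ge2-24\alpha$ such that every $\F$-derivation of $\LL$ extends to a derivation of $\MM$ which obeys the chain rule on $T$.
\end{lemma}

\begin{proof}
Start with a primitive subset $S'$ with $\delta(S')=\delta(S_\alpha)$, and put $e=\dim T/\pp$. Let $b_1,\dots,b_r$ generate $T/\pp$ over $\K\langle t_1,\dots,t_e\rangle$. By the open mapping theorem, every $F\in T$ is congruent to a sum $\sum b_iF_i(t)$ with $\|F_i\|\le C\|F\|$.

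The real values of the $t_j$ on $S'$ are at most $\rho^{o(1)}$ in modulus. So there is a subset $S''$ with $\delta(S'')\ge\delta(S')-4\alpha$ on which $t$ stays within $\rho^{-\alpha}$ of a point $t^0$.

Choose any $e+1$ of the five coordinates, and let $F$ be a monomial of degree at most $D$ in them. Expanding the $F_i$ about $t^0$, we get on $S''$
\[
F=\sum_i\sum_{|\beta|<3D/\alpha}c_{F,i,\beta}\,b_i\,(t-t^0)^\beta+O(\rho^{C_0-2D}).
\]
Here $|c_{F,i,\beta}|\le\rho^{D+C_0}$ and $|b_i|\le\rho^{C_0}$, with $C_0$ independent of $D$.

There are at least $cD^{e+1}$ monomials, but only $O(D^e)$ pairs $(i,\beta)$. Consider all linear combinations of the monomials with integer coefficients in $[0,\rho^D]$. There are at least $\rho^{cD^{e+2}}$ of them. Their vectors of expansion coefficients fall into $\rho^{O(D^{e+1})}$ boxes of side $\rho^{-D}$. For a large fixed $D$, two combinations fall into the same box. Their difference is a nonzero integer polynomial with moderate coefficients which is $O(\rho^{C_0-D})$ on $S''$. Its values there are integers, so it vanishes on $S''$.

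Now pass to a primitive subset of $S''$ with the same $\delta$. If its ideal is still $\pp$, then any $e+1$ coordinates are algebraically dependent over $\F$. Otherwise the dimension has dropped, and we repeat the construction. After at most five rounds we obtain $S'$ with $\delta(S')\ge 2-24\alpha$ and $\operatorname{trdeg}_\F\LL\le e$.

The ideal $\pp T_\pp$ has $4-e$ generators. So the vectors $w\in\MM^4$ with $w\cdot\nabla F=0$ for all $F\in\pp$ form a space of dimension at least $e$. Each gives a derivation $F\mapsto w\cdot\nabla F$ of $\MM$, which is determined by its restriction to $\LL$. The $\F$-derivations $\LL\to\MM$ form a space of dimension $\operatorname{trdeg}_\F\LL\le e$. Hence they all arise in this way.
\end{proof}

Fix such an $S'$, and note that $\delta(S')>7/4$. A nonzero polynomial in $x$ has only $O(\rho)$ integer zeros in our range. As the projection to $x$ is injective, $x_1$ and $x_2$ are algebraically independent in $\LL$. So $\partial/\partial x_1$ and $\partial/\partial x_2$ extend to $\LL$. By Lemma~\ref{lem:alg}, the elements of $\pp$ which depend on $x$ alone are closed under differentiation. They vanish to infinite order at a point, so they are zero. Thus
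\begin{equation}\label{eq:ident}
\text{a series in $x$ alone which vanishes in $\MM$ is the zero series.}
\end{equation}
The same holds for $y$.

\begin{lemma}\label{lem:closed}
The fields $\F(x)$ and $\F(y)$ are algebraically closed in $\LL$. Moreover, $\operatorname{trdeg}_\F\LL\ge3$.
\end{lemma}

\begin{proof}
Suppose that $w\in\LL$ is a root of an irreducible $P\in\F[x_1,x_2,W]$ of degree at least $2$ in $W$. On a subset of $S'$ with the same $\delta$, the values of $w$ are simple rational roots of $P(x,W)$. Having a smooth $\F$-point, $P$ is absolutely irreducible.

By Bertini's theorem \cite{Jo} there is a nonzero polynomial $\Delta$ such that $P(x_1,px_1+q,W)$ is irreducible, of the same degree in $W$, whenever $\Delta(p,q)\ne0$. Fix an ordinary integer $p$ with $\Delta(p,\cdot)\not\equiv0$. The finitely many exceptional lines of slope $p$ carry $O(\rho)$ points. So some other line $x_2=px_1+q$ carries at least $\rho^{3/4}$ points of our subset.

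Factors of an integer polynomial with moderate coefficients again have moderate coefficients. Hence the restriction of $P$ to this line is irreducible over $\Q$ for almost all $\nu$. It has a rational root for at least $\rho^{3/4}$ integers $x_1=O(\rho)$. This contradicts Theorem~\ref{theo:hit}. The argument for $\F(y)$ is the same.

Suppose now that $\operatorname{trdeg}_\F\LL=2$. Then $y_1,y_2,z\in\F(x)$. Choose a line $x_2=\mathrm{const}$ with at least $\rho^{3/4}$ points of $S'$ at which the denominators do not vanish. On it, $y_1,y_2,z$ are rational functions of $x_1$ of bounded degree. The graph of a nonlinear one splits into a bounded number of strictly convex arcs. So by Jarn\'ik's theorem all three are linear, and $S'$ has three collinear points.

On the convex region containing $S_\alpha$ the Hessian of $f$ is at most $-c/\rho$. By Cauchy's estimates the same is true for $\phi$ and $\psi$. Hence $\phi+\psi-z$ cannot be negligible at three collinear integer points with distinct $x$. This is a contradiction.
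\end{proof}

\subsection{A common first integral}
Put $X=(x+\theta)/\rho$ and $Y=(y+\theta)/\rho$, and let $X_0$ correspond to $x_0$. For a power series in $X-X_0$ let $\|\cdot\|$ be the supremum of the absolute values of its coefficients. On polynomials this is the Gauss norm in $X$, which extends multiplicatively to $\K(X)$. Let
\[
\varphi=f/\rho=\sqrt{1-Q(X)},\qquad \varepsilon=|\rho^{-3/2}|_*<1 .
\]
Since $\gamma\to0$, Cauchy's estimates give
\[
\|\varphi\|\le1,\qquad \|\phi/\rho-\varphi\|\le\varepsilon .
\]
The polynomial $1-Q$ is not a square over $\Bbbk$, so $\bar\varphi$ is not a rational function. Therefore, for polynomials $p$ and $q$,
\begin{equation}\label{eq:irr}
\|p\varphi+q\|=\max(\|p\|,\|q\|).
\end{equation}

\begin{lemma}\label{lem:integral}
There are nonconstant $h\in\K(X)$ and $h_1\in\K(Y)$, and a subset $S^1\subset S$ with $\delta(S^1)=2$, such that $h(X)=h_1(Y)$ on $S^1$. Moreover, there is a polynomial vector field $a(X)$ with
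\begin{equation}\label{eq:field}
\|a\|=1,\qquad a\cdot\nabla h=0,\qquad \|a\cdot\nabla Q\|\le\varepsilon ,
\end{equation}
and there is a vector field $a_1(Y)$ with the same properties for $h_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a linear relation for $\nabla\phi$.} Consider the $\LL$-vector space
\[
\mathcal R=\{(a,a_0)\in\LL^2\times\LL:\ a\cdot\nabla\phi=a_0\text{ in }\MM\}.
\]
If a derivation $\partial$ of $\LL$ kills $\F(y)$, then $\partial z=\partial x\cdot\nabla\phi$ by Lemma~\ref{lem:alg}. Hence
\[
\dim\mathcal R\ge\operatorname{trdeg}_\F\LL-2\ge1 .
\]
Derivations which kill $\F(x)$ also kill $\nabla\phi$, so they preserve $\mathcal R$. They therefore annihilate the entries of its reduced row echelon basis. These entries are thus algebraic over $\F(x)$, and they lie in $\F(x)$ by Lemma~\ref{lem:closed}.

So $\mathcal R$ is spanned by vectors with entries in $\F[x]$. For each nonzero such vector, $a\cdot\nabla\phi=a_0$ is an identity of power series, by \eqref{eq:ident}. Multiply it by an element of $\K$ so that $\|a\|=1$. Replacing $\nabla_x\phi$ by $\nabla_X\varphi$ and multiplying by $2\varphi$ gives
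\[
\|a\cdot\nabla Q+2a_0\varphi\|\le\varepsilon .
\]
By \eqref{eq:irr}, $\|a\cdot\nabla Q\|\le\varepsilon$.

If $\dim\mathcal R=2$, we could take $a=(q,0)$ and obtain $\|\partial Q/\partial X_1\|\le\varepsilon$, which is false. Hence $\dim\mathcal R=1$ and $\operatorname{trdeg}_\F\LL=3$. Up to a factor, $a$ is determined by the Taylor series of $\phi$ at $x_0$. In particular its direction does not depend on $\alpha$. In the same way $\psi$ gives a vector field $a_1$.

\emph{Step 2: rational first integrals.} Take $a\in\F[x]^2$ and $a_1\in\F[y]^2$. By Step 1, the derivations of $\LL$ over $\F(y)$ are the multiples of one derivation $\partial$ with $\partial x=a$. Those over $\F(x)$ are the multiples of one derivation $\partial_1$ with $\partial_1y=a_1$.

A derivation which kills $x$ and $y$ also kills $z$, so $z$ is algebraic over $\F(x,y)$. Hence the relations between $x$ and $y$ are generated by one irreducible polynomial
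\[
G=\sum_\beta G_\beta(x)y^\beta .
\]
It involves both $x$ and $y$, so two of the $G_\beta$ are not proportional. Applying $\partial$ to $G=0$ shows that $a\cdot\nabla_xG=cG$ for some polynomial $c$. Comparing degrees in $y$ gives $c\in\F[x]$. Thus all quotients of the $G_\beta$ belong to the field
\[
\mathcal H=\{h\in\F(x):a\cdot\nabla h=0\},
\]
which therefore has transcendence degree one. By the L\"uroth--Gordan theorem \cite{Sc}, $\mathcal H=\F(h)$ for some $h$. Likewise $a_1$ defines a field $\mathcal H_1=\F(h_1)\subset\F(y)$. We fix $h$ and $h_1$ independently of $\alpha$.

By Lemma~\ref{lem:closed}, the kernel of $\partial_1$ in $\LL$ is $\F(x)$ and the kernel of $\partial$ is $\F(y)$. So inside $\LL$ both $\mathcal H$ and $\mathcal H_1$ equal the common kernel of $\partial$ and $\partial_1$. Consequently $h=\mathsf m_\alpha(h_1)$ in $\LL$ for some M\"obius transformation $\mathsf m_\alpha$ over $\F$.

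\emph{Step 3: letting $\alpha\to0$.} For each $\nu$ choose $\mathsf m\in PGL_2(\Q)$ so as to maximize the number of points of $S_\nu$ at which $h$ and $h_1$ are defined and $h(x)=\mathsf m(h_1(y))$. Let $S^1$ be the set of these points. By Step 2, $\delta(S^1)\ge2-24\alpha$ for every small $\alpha$. So $\delta(S^1)=2$.

A level set of $h$ contains $O(\rho)$ points. Hence $\mathsf m$ is determined by three points of $S^1$, and it is defined over $\F$. Replace $h_1$ by $\mathsf m(h_1)$, and normalize $a$ and $a_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:arith}}
Let $\K_0\subset\K$ be a countable subfield, which we enlarge as needed to contain all coefficients that occur. A point of $S$ is \emph{generic} if
\[
|p(X)|_*=|p(Y)|_*=\|p\|\qquad\text{for every polynomial $p$ over $\K_0$.}
\]
Every subset with $\delta=2$ contains a generic point. To see this, let $\|p\|=1$ and $\eta>0$. The one-variable Remez inequality, applied in each coordinate in turn, shows that $|p(X)|\le\rho^{-\eta}$ only on a subset with $\delta<2$. The same is true for $Y$. A diagonal choice avoids countably many such subsets. At a generic point, $\bar X_1$ and $\bar X_2$ are algebraically independent over the residue field $\Bbbk_0$ of $\K_0$, and so are $\bar Y_1$ and $\bar Y_2$.

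\emph{Step 1: normalization.} We can apply one affine map over $\K$ to both $h$ and $h_1$ so that $\|h\|=1$ and $\bar h$ is nonconstant. For this, subtract from the numerator of $h$ a multiple of the denominator so as to cancel the monomial at which the denominator attains its norm, and then rescale. At a generic point of $S^1$ the common value of $h$ and $h_1$ has a residue which is transcendental over $\Bbbk_0$. So $\|h_1\|=1$, and $\bar h_1$ is nonconstant too.

\emph{Step 2: $h$ is almost a function of $Q$.} Normalize the denominator of $h$ to have norm one. Choose $w\in\R^2$ with $Q(w)=1$ such that its reduction does not vanish identically on the line through $w$. Define a rational function $R$ by
\[
R(s^2)=\tfrac12\big(h(sw)+h(-sw)\big).
\]
Then $\|R\|\le1$. By \eqref{eq:field}, the function $g=h-R(Q)$ satisfies $\|a\cdot\nabla g\|\le\varepsilon$.

We claim that $\|g\|\le\varepsilon$. Otherwise, rescale $g$ to have norm one. Then $\bar a\ne0$ annihilates both $\bar g\neq0$ and $Q$, so $\bar g$ is algebraic over $\Bbbk(Q)$. Since the generic conic $Q=\mathrm{const}$ is absolutely irreducible, $\bar g\in\Bbbk(Q)$. Hence $\bar g(sw)$ is even in $s$ and not zero. But $g(sw)$ is odd by construction, and by the choice of $w$ restriction to the line commutes with reduction. This proves the claim.

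In the same way $\|h_1-R_1(Q)\|\le\varepsilon$ for some rational function $R_1$. The functions
\[
F(t)=R(1-t^2),\qquad F_1(t)=R_1(1-t^2)
\]
are even, have norm one, and have nonconstant reductions.

\emph{Step 3: a nonvanishing derivative.} At a point of $S^1$ put
\[
t=f(x)/\rho,\qquad t_1=f(y)/\rho,\qquad E_z(t)=F(t)-F_1(z/\rho-t).
\]
Then $|z/\rho-t-t_1|_*\le\varepsilon$. At a generic point, $\bar t$ and $\bar t_1$ are transcendental over $\Bbbk_0$. So Step 2 and the equality $h=h_1$ give
\[
|E_z(t)|_*\le\varepsilon,\qquad \bar F(\bar t)=\bar F_1(\bar t_1).
\]
We claim that $|E_z'(t)|_*=1$ there. Otherwise $\bar F'(\bar t)+\bar F_1'(\bar t_1)=0$. Differentiating the relation $\bar F(\bar t)=\bar F_1(\bar t_1)$ then gives $d\bar t_1/d\bar t=-1$. So $c=\bar t+\bar t_1$ is algebraic over $\Bbbk_0$. Also $c\neq0$, because $t,t_1\ge\frac12\rho^{-\gamma/4}$.

Hence $\bar F(\tau)=\bar F_1(c-\tau)$ identically in $\tau$. As both functions are even, $\bar F$ is invariant under $\tau\mapsto-\tau$ and under $\tau\mapsto2c-\tau$. So it has period $2c$, which is impossible for a nonconstant rational function in characteristic zero.

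\emph{Step 4: counting.} Choose representatives for the coefficients of $F$ and $F_1$. By Step 3, every generic point of $S^1$ lies in the subset $S^*\subset S^1$ defined by the real inequalities
\[
|E_z(t)|\le\rho^{-7/5},\qquad |E_z'(t)|\ge\rho^{-1/20}.
\]
For fixed $z$, the function $E_z$ is rational of bounded degree. So these inequalities confine $t\in[0,1]$ to a bounded number of intervals of length at most $2\rho^{-27/20}$. Then $\mu_x=\rho^2t^2$ lies in a bounded number of intervals of length $O(\rho^{13/20})$. By \eqref{eq:L1} this leaves $O(\rho^{2/3})$ values of $x$.

There are $O(\rho)$ values of $z$, so $\delta(S^*)\le5/3$. Therefore $\delta(S^1\setminus S^*)=2$, and $S^1\setminus S^*$ contains a generic point. This contradiction proves Proposition~\ref{prop:arith}.\qed

\section{Proof of the Main Theorem}\label{sec:proof}

Take $\gamma$ and $N$ from Proposition~\ref{prop:arith}. Fix $\eta\in(0,\frac1{100})$, and take $\mathcal S$ and $K$ from Proposition~\ref{prop:confine}. Put $q=\lceil\rho^N\rceil$ and $\kappa=\rho^{-N-3}$. We choose $k_0\in(0,1)$ and $\tau\in(\frac12,1)$ with two properties.
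\begin{itemize}
\item The boundary $\Gamma$ of the rectangle $k_0\le\Re k\le k_0+1$, $|\Im k|\le\tau$ misses $\mathcal S$ and has distance at least $\kappa$ from $K$.
\item The points $k_i=k_0+i/q$, $0\le i\le q$, have distance at least $\kappa$ from $K$ and from all numbers $\pm\phi^\pm(m)+j$ with $m$ regular and $j\in\Z$.
\end{itemize}
This is possible, since the excluded values of $k_0$ and of $\tau$ have measure at most $4\eta+O(1/\rho)$.

\subsection{The upper bound}
By Proposition~\ref{prop:confine} and Theorem~\ref{theo:rouche},
\[
\np(\lambda)\le\mathfrak N(A;\Gamma)=\mathfrak N(\tilde A;\Gamma).
\]
The block $\Lambda_\infty$ contributes nothing. The determinant of $A_{\Lambda_G}$ is a polynomial of degree $2\#\Lambda_G$, so by \eqref{eq:groups} the groups contribute at most $2\rho$. By Lemma~\ref{lem:oneway}(3) the inverses of $A_\pm$ have only real, simple poles in $\D$. Now \eqref{eq:Kpm} gives
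\begin{equation}\label{eq:upper}
\np(\lambda)\le2M+O(\rho^{5/3}).
\end{equation}

\subsection{The lower bound}
Consider the cells $I_i=[k_i,k_{i+1}]$, and apply Lemma~\ref{lem:regular}(3) with $k_m^\pm\in[k_0,k_0+1]$. Put
\[
r_i^\pm=\#(K_\pm\cap I_i),\qquad g_i^\pm=\#\{m\text{ regular}:k_m^\pm\in I_i\}.
\]

\emph{Step 1: $g_i^\pm\le r_i^\pm$.} Let $k=k_m^+\in I_i$, $u=u_m^+$ and $P=\diag(n)$. Then
\[
\frac{u}{\zeta-k}=A_+(\zeta)^{-1}(2P+\zeta+k)u+\frac{A_+(\zeta)^{-1}A_+(k)u}{\zeta-k}.
\]
Integrate over the circle with diameter $I_i$, which has distance at least $\kappa$ from $k$ and from $K_+$. By Lemmas~\ref{lem:oneway} and~\ref{lem:regular} the last term contributes $O(\rho^{-\infty})$. The poles of $A_+^{-1}$ are simple, so the first term on the right contributes an element of
\[
\mathcal E_i=\sum_{k'\in I_i}\ker A_+(k').
\]
Thus each of the $g_i^+=O(\rho^2)$ vectors lies within $O(\rho^{-\infty})$ of $\mathcal E_i$. Their Gram matrix is $I+o(1)$, so $g_i^+\le\dim\mathcal E_i\le r_i^+$. The other sign is treated in the same way.

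By \eqref{eq:Kpm} and Lemma~\ref{lem:regular}(1), it follows that
\begin{equation}\label{eq:excess}
\sum_i g_i^\pm=M-o(\rho^2),\qquad \sum_i(r_i^\pm-g_i^\pm)=o(\rho^2).
\end{equation}

\emph{Step 2: the signed count.} Call a cell \emph{clean} if it misses $\mathcal S$. At the end points of a clean cell all $A^t$ are self-adjoint and invertible. They are bounded below and have compact resolvents. So $A$ and $\tilde A$ have the same number of negative eigenvalues at these points.

Across $I_i$ this number falls by $r_i^+$ for $A_+$ and rises by $r_i^-$ for $A_-$. It is constant for $A_{\Lambda_\infty}$. For the groups it changes by at most the number $r_i^0$ of zeros of their determinants in $I_i$, counted with multiplicity, and $\sum_i r_i^0\le2\rho$. Each eigenvalue of $A$ which changes sign has a zero in the cell. Hence, for clean cells,
\[
\sum_{k\in I_i}\dim\ker A(k)\ge|r_i^+-r_i^-|-r_i^0 .
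\]
Summing over the clean cells and using \eqref{eq:excess}, we get
\begin{equation}\label{eq:lower}
\np(\lambda)\ge\sum_{I_i\text{ clean}}(g_i^++g_i^-)-2\sum_i\min(g_i^+,g_i^-)-o(\rho^2).
\end{equation}

\emph{Step 3: most regular rows lie in clean cells.} Recall that $|\phi^\pm(m)-\xi_m|\le\rho^{-1/2}$. So if $k_m^\pm$ lies in a cell which is not clean, then $\pm\xi_m$ lies, modulo $1$, in one of $O(J^4)$ intervals of total length at most $2\eta+O(J^4\rho^{-1/2})$. By \eqref{eq:L2} this happens for at most $C\eta\rho^2+O(J^4\rho^{5/3})$ rows, with $C$ independent of $\eta$. So the first sum in \eqref{eq:lower} is at least $2M-C\eta\rho^2-o(\rho^2)$.

\emph{Step 4: few cancellations.} In each cell, pair $\min(g_i^+,g_i^-)$ of the forward rows $m$ with as many backward rows $m'$. Every pair satisfies
\[
|\phi^+(m)+\phi^-(m')-z|\le\rho^{-N}\qquad\text{for some }z\in\Z ,
\]
and no row is used twice on the same side. Cover the regular rows by $O(\rho^{2\gamma})$ squares $|m-x_0|\le\frac12\rho^{1-\gamma}$ with regular centres $x_0$. By Lemma~\ref{lem:regular}(2), Proposition~\ref{prop:arith} applies to each of the $O(\rho^{4\gamma})$ pairs of squares. Therefore
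\[
\sum_i\min(g_i^+,g_i^-)\le C\rho^{4\gamma}\rho^{2-5\gamma}=o(\rho^2).
\]

Altogether $\np(\lambda)\ge2M-C\eta\rho^2-o(\rho^2)$. Since $\eta$ is arbitrary, this and \eqref{eq:upper} give
\[
\np(\lambda)=2M+o(\lambda)=\frac{|\omega|}{2\pi}\,\lambda+o(\lambda).
\]
This is part 1 of Theorem~\ref{theo:main}. In particular $\np(\lambda)>0$ for all large $\lambda$, so the spectrum contains a half-line. Only finitely many spectral bands meet any bounded interval, and hence there are only finitely many gaps.\qed

\begin{thebibliography}{99}
\bibitem{AGQ} H. Ammari, Y. Gao, J. Qiu, The Maxwell Bethe--Sommerfeld problem I. Thin-layer induction and results for planar TE modes, arXiv:2611.20188.
\bibitem{Be} C. B. E. Beeken, Periodic Schr\"odinger operators in dimension two: constant magnetic fields and boundary value problems, PhD thesis, University of Sussex, 2002.
\bibitem{BK} G. Binyamini, F. Kato, Rational points of rigid-analytic sets: a Pila--Wilkie type theorem, arXiv preprint, 2022.
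\bibitem{BP} E. Bombieri, J. Pila, The number of integral points on arcs and ovals, Duke Math. J. 59 (1989) 337--357.
\bibitem{Bo} D. I. Borisov, Bethe--Sommerfeld conjecture for periodic Schr\"odinger operators in strip, arXiv:1806.09292.
\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, Non-Archimedean Analysis, Springer, 1984.
\bibitem{CCL} R. Cluckers, G. Comte, F. Loeser, Non-Archimedean Yomdin--Gromov parametrizations and points of bounded height, Forum Math. Pi 3 (2015) e5.
\bibitem{GS} I. C. Gohberg, E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. 13 (1971) 603--625.
\bibitem{Ha} P. Habegger, Diophantine approximations on definable sets, Selecta Math. 24 (2018) 1633--1675.
\bibitem{HS} T. Hohage, S. Soussi, Riesz bases and Jordan form of the translation operator in semi-infinite periodic waveguides, arXiv:1010.1738.
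\bibitem{Hr} E. Hrushovski, On pseudo-finite dimensions, Notre Dame J. Form. Log. 54 (2013) 463--495.
\bibitem{Hu} M. N. Huxley, Area, Lattice Points, and Exponential Sums, Oxford University Press, 1996.
\bibitem{Jo} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Birkh\"auser, 1983.
\bibitem{Ka} Yu. E. Karpeshina, Perturbation Theory for the Schr\"odinger Operator with a Periodic Potential, Lecture Notes in Math. 1663, Springer, 1997.
\bibitem{Ku} P. Kuchment, An overview of periodic elliptic operators, Bull. Amer. Math. Soc. 53 (2016) 343--414.
\bibitem{LR} A. H. Lightstone, A. Robinson, Nonarchimedean Fields and Asymptotic Expansions, North-Holland, 1975.
\bibitem{PS} M. Paredes, R. Sasyk, Effective Hilbert's irreducibility theorem for global fields, Israel J. Math. (2024); arXiv:2202.10420.
\bibitem{Pa} L. Parnovski, Bethe--Sommerfeld conjecture, Ann. Henri Poincar\'e 9 (2008) 457--508.
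\bibitem{PW} J. Pila, A. J. Wilkie, The rational points of a definable set, Duke Math. J. 133 (2006) 591--616.
\bibitem{Sc} A. Schinzel, Polynomials with Special Regard to Reducibility, Cambridge University Press, 2000.
\bibitem{Sk} M. M. Skriganov, The spectrum band structure of the three-dimensional Schr\"odinger operator with periodic potential, Invent. Math. 80 (1985) 107--121.
\bibitem{Th} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973) 335--343.
\bibitem{YS} V. A. Yakubovich, V. M. Starzhinskii, Linear Differential Equations with Periodic Coefficients, Wiley, 1975.
\end{thebibliography}
\end{document}
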